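\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Elliptic systems in the full range of exponents]
{The $L^p$ Dirichlet, Regularity and Neumann problems for elliptic systems in the full range of exponents, with application to the Lam\'e system}
\author{Claude}
\date{Autonomous unpublished manuscript}

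\begin{abstract}
Dindo\v{s} \cite{D} studied strongly elliptic systems above a Lipschitz graph whose coefficients satisfy a small Carleson condition and a structural condition on one row. He solved the $L^p$ Dirichlet problem for $2-\eps<p<\frac{2(n-1)}{n-2}+\eps$. Under a stronger Carleson condition he reached $\frac{2(n-1)}{n-3}+\eps$ and solved the Regularity problem for $p$ near $2$.

We show that for every $q<\infty$, if the Carleson norm of the oscillation of the coefficients and the BMO norm of the slope of the graph are small enough, then the Dirichlet problem is solvable for $q'<p\le\infty$ and the Regularity problem for $1<p\le q$. In particular the Agmon--Miranda maximum principle holds in all dimensions. Legendre--Hadamard ellipticity suffices, and no structural condition is imposed. For coercive systems we also solve the Neumann problem for $1<p\le q$. Unlike in the scalar case, without smallness the Dirichlet problem can fail for all $p$ at once.

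The results apply to the displacement and traction problems for the inhomogeneous Lam\'e system with any Poisson ratio $-1<\nu<1/2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns boundary value problems for divergence form elliptic systems under the Carleson condition on the coefficients that is familiar from the scalar theory \cite{KP2,DPP,DPR}. Our aim is to remove the restrictions on the exponent and on the coefficient tensor that appear in \cite{DHM,D,DLP}.

Let $n\ge2$ and $d=n-1$. We write points of $\R^n$ as $X=(t,x)$, with $t=x_0\in\R$ and $x\in\R^d$. We work in the domain
\[
\Omega=\{(t,x):\,t>\phi(x)\},\qquad \|\nabla\phi\|_{L^\infty}\le L,
\]
with the operator
\begin{equation}\label{ES}
\cL u=\di(A\nabla u)+B\nabla u
=\big[\partial_i(A_{ij}^{\alpha\beta}\partial_ju_\beta)+B_i^{\alpha\beta}\partial_iu_\beta\big]_\alpha
\end{equation}
acting on $u:\Omega\to\R^N$. The coefficients are measurable and $|A|\le\Lambda$. We take them real, which includes complex systems after doubling $N$. No symmetry is assumed.

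We use two notions of ellipticity. The first is the {\bf Legendre--Hadamard} condition
\begin{equation}\label{LH}
A_{ij}^{\alpha\beta}(X)\xi_i\xi_j\zeta_\alpha\zeta_\beta\ge\kappa|\xi|^2|\zeta|^2,\qquad \xi\in\R^n,\ \zeta\in\R^N,
\end{equation}
and the second is the {\bf G\aa rding} inequality
\begin{equation}\label{Gar}
\int_\Omega A\nabla v\cdot\nabla v\ge\kappa\int_\Omega|\nabla v|^2,\qquad v\in C_0^\infty(\Omega;\R^N).
\end{equation}
Both follow from the Legendre condition $A\xi\cdot\xi\ge\kappa|\xi|^2$, $\xi\in\R^{nN}$.

Put $\delta(X)=\dist(X,\partial\Omega)$ and $B_X=B_{\delta(X)/2}(X)$, and let $\av{F}_U$ be the mean of $F$ over $U$. The smoothness of the coefficients is measured by the Carleson norm $\|\cdot\|_\cC$ of
\begin{equation}\label{minf}
dm_\infty=\Big[\big(\osc_{B_X}A\big)^2\delta(X)^{-1}+\sup_{B_X}|B|^2\,\delta(X)\Big]dX,
\end{equation}
or of the smaller measure
\begin{equation}\label{mtwo}
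dm_2=\Big[\delta(X)^{-1}\fint_{B_X}|A-\av A_{B_X}|^2+\sup_{B_X}|B|^2\,\delta(X)\Big]dX .
\end{equation}

For real scalar equations the picture is well understood. For a given $1<p<\infty$, the Dirichlet, Regularity and Neumann problems are solvable when $L$ and $\|m_\infty\|_\cC$ are small \cite{DPP,DPR}. When $B=0$, a finite Carleson norm already gives solvability of the Dirichlet problem for some $p$ \cite{KP2}. Mourgoglou \cite{M} has recently shown that the analogous statement for the Neumann problem is false, and Feneuil and Li \cite{FL} have obtained stability results for the scalar Poisson--Neumann problem under small perturbations. For complex scalar equations the known ranges of exponents depend on the algebraic condition of $p$-ellipticity \cite{DP1,DP2}.

For systems with constant coefficients we refer to \cite{MMMM} for the half-space and to \cite{DKV,Sh} for Lipschitz domains. Small Carleson perturbations of $t$-independent coefficients are treated in \cite{AA,HMM}. That theory does not cover \eqref{minf}, under which $A$ need not have boundary values at all. The study of systems under Carleson conditions of the present type began with Dindo\v{s}, Hwang and Mitrea \cite{DHM}, and the work closest to ours is Dindo\v{s} \cite{D}. He assumes the Legendre condition, the identity
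\begin{equation}\label{struct}
A_{0j}^{\alpha\beta}=\delta_{\alpha\beta}\delta_{0j},
\end{equation}
and smallness of $L$ and $\|m_\infty\|_\cC$, and solves the Dirichlet problem for $2-\eps<p<\frac{2(n-1)}{n-2}+\eps$. With $\delta\sup_{B_X}|\nabla A|$ in place of the oscillation he reaches $\frac{2(n-1)}{n-3}+\eps$ and solves the Regularity problem for $|p-2|<\eps$. A system can be rewritten so that \eqref{struct} holds, but the Legendre condition may be lost in the process. Dindo\v{s}, Li and Pipher \cite{DLP} later raised the upper exponent in the Dirichlet problem to $p_0\frac{n-1}{n-2}$, where $p_0$ is the endpoint of the range of $p$-ellipticity of $A$. We know of no result for systems in this class for $p$ near $1$, for $p=\infty$, or for the Neumann problem.

We now state our results. By the \emph{data} we mean the numbers $n,N,\kappa,\Lambda,L$.

\begin{definition}\label{adm}
The pair $(\cL,\Omega)$ is $K$-admissible if $\|\nabla\phi\|_{\rm BMO}\le K$ and at least one of the following holds:
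\begin{itemize}
\item[$(a)$] $A$ satisfies \eqref{LH} and $\|m_\infty\|_\cC\le K$;
\item[$(b)$] $A$ satisfies \eqref{Gar} and $\|m_2\|_\cC\le K$.
\end{itemize}
\end{definition}

A small Lipschitz constant implies that $\|\nabla\phi\|_{\rm BMO}$ is small. Hence the following theorem contains Theorems 1.1 and 1.2 of \cite{D}. Here $M$ is the Hardy--Littlewood maximal operator on the boundary. The remaining terms are defined in Sections \ref{S2} and \ref{S3}.

\begin{theorem}\label{TD}
Let $1<s\le2$. There is $K>0$, depending only on $s$ and the data, such that if $(\cL,\Omega)$ is $K$-admissible, then every energy solution of $\cL u=0$ with datum $f$ satisfies
\begin{equation}\label{pointwise}
\tilde N_a(u)(Q)\le C\big(M(|f|^s)(Q)\big)^{1/s},\qquad Q\in\partial\Omega .
\end{equation}
In particular, the $L^p$ Dirichlet problem is solvable for all $s<p\le\infty$. In case $(a)$ one may replace $\tilde N_a$ by the pointwise maximal function $N_a$, and so
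\[
\|u\|_{L^\infty(\Omega)}\le C\|f\|_{L^\infty(\partial\Omega)} .
\]
The constant $C$ depends only on $s$, $a$ and the data.
\end{theorem}

The same hypotheses give estimates for the gradient.

\begin{theorem}\label{TR}
Let $2\le q<\infty$ and $B=0$. There is $K>0$, depending only on $q$ and the data, such that if $(\cL,\Omega)$ is $K$-admissible, then the $L^p$ Regularity problem is solvable for all $1<p\le q$. That is, energy solutions with datum $f$ satisfy
\[
\|\tilde N_a(\nabla u)\|_{L^p(\partial\Omega)}\le C\|\nabla_Tf\|_{L^p(\partial\Omega)},
\]
where $C$ depends only on $p,q,a$ and the data.
\end{theorem}

\begin{theorem}\label{TN}
Let $2\le q<\infty$ and $B=0$, and assume that \eqref{Gar} holds for all $v\in C_0^\infty(\R^n;\R^N)$. There is $K>0$, depending only on $q$ and the data, such that if $(\cL,\Omega)$ is $K$-admissible, then the $L^p$ Neumann problem is solvable for all $1<p\le q$. That is, energy solutions with Neumann datum $g$ satisfy
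\[
\|\tilde N_a(\nabla u)\|_{L^p(\partial\Omega)}\le C\|g\|_{L^p(\partial\Omega)},
\]
where $C$ depends only on $p,q,a$ and the data.
\end{theorem}

Our last theorem concerns the role of smallness. Part (i) uses a classical type of example and shows that $K$ has to depend on $s$ in Theorem \ref{TD}. Part (ii) shows that the theorem of Kenig and Pipher \cite{KP2} has no analogue for systems.

\begin{theorem}\label{TS}
Let $n\ge3$, $\Omega=\R^n_+$ and $B=0$.
\begin{itemize}
\item[(i)] For every $K>0$ there are $p>1$ and a symmetric scalar operator with $\frac14I\le A\le I$ and $\|m_\infty\|_\cC\le K$ whose $L^p$ Dirichlet problem is not solvable.
\item[(ii)] There is a symmetric system with $N=4$, satisfying the Legendre condition and $\|m_\infty\|_\cC<\infty$, whose $L^p$ Dirichlet problem is not solvable for any $1<p\le\infty$.
\end{itemize}
\end{theorem}

\noindent{\bf Example.} The Lam\'e operator of an isotropic inhomogeneous material is
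\begin{equation}\label{Lame}
\cL u=\di\big(\lambda(X)(\di u)I+\mu(X)(\nabla u+(\nabla u)^T)\big).
\end{equation}
In \cite{D}, the need to have both \eqref{struct} and the Legendre condition confines the Poisson ratio $\nu=\frac{\lambda}{2(\lambda+\mu)}$ to $\nu<0.396$, which excludes gold, lead and rubber. This restriction is unnecessary.

\begin{corollary}\label{CL}
Let $2\le q<\infty$, and let $\lambda,\mu\in L^\infty(\Omega)$ satisfy $\min\{\mu,\lambda+2\mu\}\ge\mu_0>0$. There is $K=K(n,q,L,\mu_0,\|\lambda\|_\infty,\|\mu\|_\infty)>0$ with the following property. Suppose that $\|\nabla\phi\|_{\rm BMO}\le K$ and that
\[
\Big[\big(\osc_{B_X}\lambda\big)^2+\big(\osc_{B_X}\mu\big)^2\Big]\delta(X)^{-1}dX
\]
has Carleson norm at most $K$. Then the $L^p$ Dirichlet problem for \eqref{Lame} is solvable for $q'<p\le\infty$, and the $L^p$ Regularity problem is solvable for $1<p\le q$. If also $n\lambda+2\mu\ge\mu_0$, then the $L^p$ traction problem is solvable for $1<p\le q$.
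\end{corollary}

For $n=3$ the algebraic conditions hold whenever $\mu$ is bounded above and below and $\nu$ stays in a compact subset of $(-1,\frac12)$.

\medskip
\noindent{\it Remark on the method.} The proofs in \cite{DHM,D} integrate by parts against the weight $t$, and this is where \eqref{struct} and the Legendre condition are used together. We instead measure the mean oscillation of $\nabla u$ over Carleson boxes and compare $u$ with solutions of constant coefficient systems, in the manner of Campanato \cite{Gi}. David, Li and Mayboroda \cite{DLM} used such a comparison under a Carleson condition for positive solutions of scalar equations. In \cite{BTZ,BES} their estimate is turned into information on elliptic measure by testing against smooth kernels, and Lemma \ref{LP} below uses the same kind of test. Positivity is not available to us. We replace it by a Littlewood--Paley estimate for divergence free fields, which we apply to the conormal and tangential derivatives of $u$ (the unknowns of the first order approach, see \cite{AA}). This leads to one inequality, Proposition \ref{main}, from which Theorems \ref{TD}--\ref{TN} all follow.

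\medskip
Section \ref{S2} contains notation and real variable estimates. In Section \ref{S3} we define the boundary value problems and reduce them to the half-space. The square function is estimated in Section \ref{S4} and the maximal function in Section \ref{S5}. Theorem \ref{TD} is proved in Section \ref{S6}, Theorems \ref{TR} and \ref{TN} in Section \ref{S7}, Theorem \ref{TS} in Section \ref{S8}, and Corollary \ref{CL} in Section \ref{S9}.

\section{Definitions and preliminary results}\label{S2}

We fix $2\le q<\infty$. For Theorem \ref{TD} we take $q=s'$. Constants may depend on $q$ and the data, and on $a$ when cones are involved. For a function $\psi$ on $\R^d$ we write $\psi_t=t^{-d}\psi(\cdot/t)$. The subscript $0$ denotes the component of a field in the direction $e_0$ of the $t$-axis.

\subsection{Maximal and square functions}

For $a>0$ and $Q\in\partial\Omega$ let $\Gamma_a(Q)=\{X\in\Omega:|X-Q|<(1+a)\delta(X)\}$, and set
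\[
N_a(F)(Q)=\sup_{\Gamma_a(Q)}|F|,\qquad
\tilde N_a(F)(Q)=\sup_{X\in\Gamma_a(Q)}\Big(\fint_{B_X}|F|^2\Big)^{1/2}.
\]

In $\R^n_+$ we use the cubes $\Delta(x,r)=x+(-r,r)^d$ and the boxes $T(x,r)=(0,r)\times\Delta(x,r)$. With $T=T(x,r)$, let
\[
W_F(x,r)=\Big(\fint_T|F|^2\Big)^{1/2},\qquad E_F(x,r)=\Big(\fint_T|F-\av F_T|^2\Big)^{1/2}.
\]

\begin{definition}
For $\rho\ge0$ we set
\[
\cN_\rho F(x)=\sup_{r>\rho}W_F(x,r),\qquad
\cS_\rho F(x)=\Big(\int_\rho^\infty E_F(x,r)^2\,\frac{dr}r\Big)^{1/2},
\]
and $[F]_{p,\rho}=\|\cN_\rho F\|_{L^p(\R^d)}+\|\cS_\rho F\|_{L^p(\R^d)}$. We omit $\rho$ when $\rho=0$.
\end{definition}

If $X=(t,y)\in\Gamma_a(x)$, then $B_{3t/4}(X)\subset T(x,(2+a)t)$. Hence $\tilde N_a(F)\le C\cN F$. If $T(x,r)\subset T(y,r')$, then
\begin{equation}\label{doub}
W_F(x,r)\le(r'/r)^{n/2}W_F(y,r'),\qquad E_F(x,r)\le(r'/r)^{n/2}E_F(y,r').
\end{equation}
Consequently
\begin{equation}\label{supint}
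\sup_{r>\rho}E_F(\cdot,r)\le C\cS_\rho F,\qquad
\cN_\rho F+\cS_\rho F\le C\Big(\int_\rho^\infty W_F(\cdot,r)^2\frac{dr}r\Big)^{1/2}.
\end{equation}
For $F\in L^2(\R^n_+)$ we have $W_F(x,r)^2\le r^{-n}\|F\|_2^2$ and $\int W_F(x,r)^2dx\le r^{-1}\|F\|_2^2$. Thus
\begin{equation}\label{finite}
\cN_\rho F,\ \cS_\rho F\in L^2(\R^d)\cap L^\infty(\R^d)\qquad\text{if }F\in L^2(\R^n_+)\text{ and }\rho>0 .
\end{equation}
This will justify our absorption arguments.

\subsection{Inequalities}

Let $T=T(x,r)$. Hardy's inequality and its dual read
\begin{equation}\label{Hardy}
\|v/t\|_{L^2(T)}\le2\|\partial_0v\|_{L^2(T)},\qquad
\Big\|\int_t^rh(t',\cdot)\,dt'\Big\|_{L^2(T)}\le2\|th\|_{L^2(T)},
\end{equation}
where $v$ vanishes on $\Delta(x,r)$. The weighted Poincar\'e inequality
\[
\int_T|F-\av F_T|^2\le C\int_T|\nabla F|^2\dist(X,\partial T)^2\,dX
\]
(see \cite{BS}) gives
\begin{equation}\label{Poin}
E_F\le CW_{t\nabla F}.
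\end{equation}
We also use Bogovski\u\i's theorem \cite[Section III.3]{Ga}. If $U$ is a box, $1<p<\infty$, and $h\in L^p(U)$ has mean zero, then $h=\di G$ for some $G\in W_0^{1,p}(U)$ with $\|G\|_{W^{1,p}}\le C(U,p)\|h\|_p$.

Finally, if $\psi\in C_0^\infty(\R^d)$ has mean zero, the Littlewood--Paley inequality states that $\|(\int_0^\infty|\psi_t*h|^2dt/t)^{1/2}\|_p\le C\|h\|_p$ for $1<p<\infty$; see \cite{St}.

\subsection{The Carleson condition}

The Carleson norm of a measure $m$ on $\Omega$ is $\|m\|_\cC=\sup r^{-d}m(\Omega\cap B_r(Q))$, the supremum being over $Q\in\partial\Omega$ and $r>0$. In $\R^n_+$ we shall use the hypothesis on the coefficients in the following form, with $0<\eps\le1$:
\begin{equation}\label{Heps}
\Big\|\big(E_A^2+W_{tB}^2\big)(x,r)\,\frac{dx\,dr}r\Big\|_\cC\le\eps^2,\qquad E_A\le\eps,\qquad t|B|\le\eps .
\end{equation}

\begin{lemma}\label{Car}
Assume \eqref{Heps}, and let $b=E_A$ or $b=W_{tB}$. For $2\le p\le q$ and $\rho\ge0$,
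\begin{equation}\label{Car1}
\Big\|\Big(\int_\rho^\infty (bW_F)(\cdot,r)^2\frac{dr}r\Big)^{1/2}\Big\|_p\le C\eps\|\cN_\rho F\|_p .
\end{equation}
Moreover,
\begin{equation}\label{mult}
\|\cS_\rho(AF)\|_p\le\Lambda\|\cS_\rho F\|_p+C\eps\|\cN_\rho F\|_p,\qquad [AF]_{p,\rho}\le C[F]_{p,\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le h\in L^{(p/2)'}(\R^d)$. By \eqref{doub}, $(bW_F)(x,r)\le C(bW_F)(y,2r)$ for $y\in\Delta(x,r)$. Averaging in $y$ gives
\[
\int h(x)\int_\rho^\infty(bW_F)(x,r)^2\frac{dr}r\,dx
\le C\int\!\!\int_{2\rho}^\infty\Big(W_F(y,r)^2\fint_{\Delta(y,r)}h\Big)b(y,r)^2\frac{dr\,dy}r .
\]
The expression in parentheses is at most $C(\cN_\rho F)^2(z)Mh(z)$ for every $z\in\Delta(y,r)$. By Carleson's embedding theorem \cite[Chapter II]{St}, the right side is at most $C\eps^2\int(\cN_\rho F)^2Mh$. Since $(p/2)'\ge(q/2)'>1$, H\"older's inequality and the maximal theorem give \eqref{Car1}. The identity $AF-\av A\av F=A(F-\av F)+(A-\av A)\av F$ shows that
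\begin{equation}\label{prod}
E_{AF}\le\Lambda E_F+E_AW_F,
\end{equation}
and \eqref{mult} follows.
\end{proof}

We need two classes of functions for which $[F]_p$ is finite.

\begin{lemma}\label{ext}
Let $2\le p\le q$.
\begin{itemize}
\item[(i)] $[G]_p\le C\|G\|_{W^{1,p}(\R^n_+)}$.
\item[(ii)] If $\psi\in C_0^\infty(\R^d)$ and $F(t,x)=\psi_t*g(x)$, then $[F]_p\le C_\psi\|g\|_p$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The means of $G$ over $T(x,r)$ tend to $0$ as $r\to\infty$. By telescoping and \eqref{doub}, $\cN G+\cS G\le C\sum_{j\in\mathbb Z}E_G(\cdot,2^j)$. The inequalities of Poincar\'e and Jensen give
\[
\|E_G(\cdot,r)\|_p\le C\min\{r^{1-1/p}\|\nabla G\|_p,\ r^{-1/p}\|G\|_p\},
\]
which is summable over $r=2^j$.

(ii) By \eqref{Poin}, $\cS F(x)^2\le C\iint|t\nabla F(t,y)|^2(t+|x-y|)^{-n}dy\,dt$. So for $h\ge0$,
\[
\int(\cS F)^2h\le C\int Mh(y)\int_0^\infty|t\nabla F(t,y)|^2\frac{dt}t\,dy .
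\]
Each component of $t\nabla F$ has the form $\tilde\psi_t*g$ with $\tilde\psi\in C_0^\infty$ of mean zero. Duality and the Littlewood--Paley inequality give $\|\cS F\|_p\le C\|g\|_p$. On the upper half of $T(x,r)$ we have $|F|\le CMg(x)$. Hence $W_F(x,r)\le CE_F(x,r)+CMg(x)$, and so $\cN F\le C\cS F+CMg$.
\end{proof}

\section{The $L^p$ Dirichlet, Regularity and Neumann problems}\label{S3}

\subsection{Energy solutions}

We first show that case $(a)$ of Definition \ref{adm} reduces to case $(b)$. If $Y\in B_{\delta(X)/8}(X)$, then $B_{\delta(X)/4}(X)\subset B_Y$. Integrating over such $Y$ gives
\begin{equation}\label{ptw}
\delta|B|\le C\|m_2\|_\cC^{1/2},\qquad \osc_{B_{\delta(X)/4}(X)}A\le C\|m_\infty\|_\cC^{1/2}.
\end{equation}

\begin{lemma}\label{LHG}
If \eqref{LH} holds and $\|m_\infty\|_\cC\le K$ with $K$ small in terms of the data, then \eqref{Gar} holds with constant $\kappa/2$.
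\end{lemma}

\begin{proof}
Let $\ell(X)=t-\phi(x)\approx\delta(X)$ and $0<\gamma<1$. Choose $\chi\in C_0^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)^2=1$. Put $R_j=e^{(j+1)/\gamma}$ and consider the functions
\[
\eta(X)=\chi(\gamma\log\ell-j)\prod_{i=1}^d\chi(\gamma x_i/R_j-k_i),\qquad j\in\mathbb Z,\ k\in\mathbb Z^d .
\]
On the support of $\eta$ we have $e^{-2/\gamma}R_j\le\ell\le R_j$. It follows that $\sum\eta^2=1$ and $\sum|\nabla\eta|^2\le C\gamma^2\ell^{-2}$. Any two points of the support of $\eta$ are joined by a chain of at most $C_\gamma$ overlapping balls $B_{\delta(X)/4}(X)$. By \eqref{ptw}, on this support $A$ is within $C_\gamma K^{1/2}$ of a constant tensor satisfying \eqref{LH}. For $v\in C_0^\infty(\Omega;\R^N)$, Plancherel's theorem therefore gives
\[
\int A\nabla(\eta v)\cdot\nabla(\eta v)\ge(\kappa-C_\gamma K^{1/2})\int|\nabla(\eta v)|^2 .
\]
We sum over $\eta$. The cross terms on both sides cancel because $\sum\eta\nabla\eta=0$. By Hardy's inequality in the $t$ variable,
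\[
\int A\nabla v\cdot\nabla v\ge(\kappa-C_\gamma K^{1/2}-C\gamma^2)\int|\nabla v|^2 .
\]
We choose first $\gamma$ and then $K$.
\end{proof}

Let $\dot W^{1,2}(\Omega)$ consist of the functions $u\in W^{1,2}_{\rm loc}(\overline\Omega;\R^N)$ with $\nabla u\in L^2(\Omega)$, and let $\dot W_0^{1,2}(\Omega)$ be the subspace of functions with zero trace. For the seminorm $\|\nabla u\|_2$, the space $C_0^\infty(\R^n)$ is dense in the first and $C_0^\infty(\Omega)$ in the second. An \emph{energy solution with datum $f$} is a function $u\in\dot W^{1,2}(\Omega)$ with trace $f$ such that
\[
\int_\Omega A\nabla u\cdot\nabla\varphi-(B\nabla u)\cdot\varphi=0,\qquad\varphi\in\dot W_0^{1,2}(\Omega).
\]
For a $K$-admissible pair with $K$ small, this form is bounded and is coercive on $\dot W_0^{1,2}$, by Lemma \ref{LHG}, \eqref{ptw} and Hardy's inequality. So for every $U\in\dot W^{1,2}$ there is exactly one energy solution $u$ with the same trace as $U$, and $\|\nabla u\|_2\le C\|\nabla U\|_2$.

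When $B=0$, an \emph{energy solution with Neumann datum $g$} is a function $u\in\dot W^{1,2}(\Omega)$ such that
\[
\int_\Omega A\nabla u\cdot\nabla\varphi=\int_{\partial\Omega}g\cdot\varphi\,d\sigma,\qquad\varphi\in C_0^\infty(\R^n;\R^N).
\]
Under the hypotheses of Theorem \ref{TN} it exists, and is unique up to constants, exactly when the right side is bounded by a multiple of $\|\nabla\varphi\|_{L^2(\Omega)}$. This is the case for all bounded, compactly supported $g$ of mean zero.

\begin{definition}
The $L^p$ Dirichlet, Regularity or Neumann problem is solvable if the corresponding inequality
\[
\|\tilde N_a(u)\|_p\le C\|f\|_p,\qquad
\|\tilde N_a(\nabla u)\|_p\le C\|\nabla_Tf\|_p,\qquad
\|\tilde N_a(\nabla u)\|_p\le C\|g\|_p
\]
holds for all energy solutions for which its right side is finite. Here $\nabla_T$ is the tangential gradient.
\end{definition}

The first two notions are those of \cite{D}. For $p<\infty$ the solution operators extend by density to all data.

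\subsection{Reduction to the half-space}

\begin{lemma}\label{flat}
Suppose that $\|\nabla\phi\|_{\rm BMO}\le K$ and $\|m_2\|_\cC\le K$, where $K\le1$. There is a bi-Lipschitz map $\Phi:\R^n_+\to\Omega$, with constants depending only on $n$ and $L$ and with $\Phi(0,x)=(\phi(x),x)$, such that the pullback of $\cL$ satisfies \eqref{Heps} with $\eps=CK^{1/2}$.
\end{lemma}

\begin{proof}
Take a Whitney decomposition of $\Omega$ so fine that, for each cube $I$ and each $X\in I$, all cubes touching $I$ lie in $B_X$. Let $\theta_I$ be the associated partition of unity, and put
\[
A^\sharp=\sum_I\theta_I\av A_I,\qquad k=\delta|\nabla A^\sharp|+|A-A^\sharp|+\delta|B| .
\]
If $X\in I$ and $I'$ touches $I$, then $|\av A_{I'}-\av A_{B_X}|^2\le C\fint_{B_X}|A-\av A_{B_X}|^2$. Hence $\int_Ik^2\delta^{-1}\le Cm_2(I)$, and $k^2\delta^{-1}dX$ has Carleson norm at most $CK$.

We use the map of Dahlberg, Kenig, Ne\v{c}as and Stein (see \cite{KP2}),
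\[
\Phi(t,x)=(ct+\vartheta_t*\phi(x),x).
\]
Here $\vartheta\in C_0^\infty(B_1)$ has integral $1$, and $c=c(n,L)$ is so large that the first component has $t$-derivative at least $1$. The entries of $t\nabla^2\Phi$ have the form $\psi_t*\nabla\phi$ with $\psi\in C_0^\infty$ of mean zero. So $t|\nabla^2\Phi|^2dX$ has Carleson norm at most $C\|\nabla\phi\|^2_{\rm BMO}$ \cite[Chapter IV]{St}. The pullback has the form \eqref{ES} with coefficients
\[
\hat A=(\det D\Phi)\,D\Phi^{-1}(A\circ\Phi)D\Phi^{-T},\qquad \hat B=(\det D\Phi)(B\circ\Phi)D\Phi^{-T},
\]
the matrices acting on the indices $i,j$. Define $\hat A^\sharp$ from $A^\sharp$ by the same formula, and define $\hat k$ from $\hat A,\hat A^\sharp,\hat B$ as above. Then $\hat k\le C(k\circ\Phi+t|\nabla^2\Phi|)$, so $\hat k^2t^{-1}dX$ has Carleson norm at most $CK$. By \eqref{Poin}, $E_{\hat A}+W_{t\hat B}\le CW_{\hat k}$. By Fubini's theorem,
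\[
\int_{\Delta(z,R)}\int_0^RW_{\hat k}(x,r)^2\frac{dr\,dx}r\le\int_{T(z,2R)}\hat k^2\int_t^\infty\frac{dr}{r^2}\,dX\le CKR^d .
\]
This is the first condition in \eqref{Heps}. The second follows from the first by \eqref{doub}, and the third from \eqref{ptw}.
\end{proof}

The map $\Phi$ preserves energy solutions and both forms of coercivity. It changes $|\nabla_Tf|$, the Neumann datum and the surface measure by bounded factors. A covering argument gives $\tilde N_a(F)\circ\Phi\le C\tilde N_{a'}(F\circ\Phi)$ for some $a'=a'(a,n,L)$. It is therefore enough to prove the bounds for $\tilde N_a$ in the following setting, which is in force until the end of Section \ref{S7}.

\medskip
\noindent{\bf Standing assumptions.} We have $\Omega=\R^n_+$. Either $V=\dot W_0^{1,2}$ (the \emph{Dirichlet case}), or $V=\dot W^{1,2}$ and $B=0$ (the \emph{Neumann case}). Inequality \eqref{Gar} holds for all $v\in V$. Condition \eqref{Heps} holds with $\eps$ sufficiently small in terms of $q$ and the data.
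\medskip

These assumptions are invariant under dilations, horizontal translations and the replacement of $A$ by its transpose $A^T$.

\subsection{Local solutions}

For $H\in L^2(\R^n_+;\R^{nN})$, the Lax--Milgram lemma gives $u\in V$ with $\|\nabla u\|_2\le C\|H\|_2$ and
\begin{equation}\label{eqH}
\int(A\nabla u+H)\cdot\nabla\varphi=0
\end{equation}
for all $\varphi\in V$. We call $u$ the \emph{global solution for $(A,H)$}. A function $u\in W^{1,2}(T)$ is a \emph{solution for $(A,H)$ in $T=T(x,r)$} if \eqref{eqH} holds for all $\varphi\in V$ that vanish outside $T$ and near its top and sides, and if, in the Dirichlet case, $u=0$ on $\Delta(x,r)$.

\begin{proposition}\label{std}
\begin{itemize}
\item[(i)] There is $p_1>2$, depending only on the data, such that solutions for $(A,0)$ in $T(x,r)$ satisfy $(\fint_{T(x,r/2)}|\nabla u|^{p_1})^{1/p_1}\le CW_{\nabla u}(x,r)$.
\item[(ii)] If in addition $A$ is constant, then $|\nabla u|+r|\nabla^2u|\le CW_{\nabla u}(x,r)$ on $T(x,r/2)$.
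\item[(iii)] In the Dirichlet case, energy solutions of $\cL u=0$ satisfy $(\fint_{B_X}|u|^2)^{1/2}\le C\fint_{B_{3\delta(X)/4}(X)}|u|$. If $u=0$ on $\Delta(x,2r)$, then also $rW_{\nabla u}(x,r)\le C\fint_{T(x,2r)}|u|$.
\end{itemize}
\end{proposition}

\begin{proof}
These are classical consequences of Caccioppoli's inequality $\|\nabla(\eta u)\|_2\le C\|u\nabla\eta\|_2$; see \cite[Chapters III and V]{Gi}. That inequality follows by applying \eqref{Gar} to $\eta u$ and testing the equation with $\eta^2u$, the term containing $B$ being absorbed by \eqref{Hardy}. Part (i) follows from the Sobolev--Poincar\'e inequality and Gehring's lemma. For (ii), tangential difference quotients control all tangential derivatives of $\nabla u$. The equation controls the other derivatives, since for constant tensors \eqref{Gar} implies \eqref{LH} and so $A_{00}$ is invertible. For (iii), rescale and fix a Sobolev exponent $p_2>2$. Let $\frac12=\frac\theta{p_2}+1-\theta$ and $k=1/(1-\theta)$. Then
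\[
\|\eta^ku\|_{p_2}\le C\|\nabla(\eta^ku)\|_2\le C\|\eta^{k-1}u\|_2\le C\|\eta^ku\|_{p_2}^\theta\|u\|_{L^1({\rm supp}\,\eta)}^{1-\theta},
\]
so each of these quantities is at most $C\|u\|_{L^1({\rm supp}\,\eta)}$.
\end{proof}

\section{Estimates for the square function $\cS(\nabla u)$}\label{S4}

In this section we bound $\cS(\nabla u)$ by $\cS H$ and a small multiple of $\cN(\nabla u)$. We begin by freezing the coefficients.

\begin{lemma}\label{frozen}
For every box $T=T(x,r)$, the constant tensor $\bar A=\av A_T$ satisfies \eqref{Gar} on $V$ with constant $\kappa/2$. In particular the matrix $\bar A_{00}$ is invertible and $|\bar A_{00}^{-1}|\le C$.
\end{lemma}

\begin{proof}
By scaling we may take $T=T(0,1)$. If the claim fails for arbitrarily small $\eps$, there are tensors $A^k$, bounded by $\Lambda$ and $\kappa$-coercive on $V$, such that $E_{A^k}(0,1)\to0$ and no $\av{A^k}_T$ is $\kappa/2$-coercive. Along a subsequence $\av{A^k}_T\to A^\infty$, and then $A^k\to A^\infty$ in $L^2(T)$. So $A^\infty$ satisfies \eqref{Gar} with constant $\kappa$ for all smooth $v\in V$ supported in $\overline T$. By dilation and density it does so for all $v\in V$. Hence $\av{A^k}_T$ is $\kappa/2$-coercive for large $k$, a contradiction.
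\end{proof}

In the rest of this section we often suppress the centre $x$.

\begin{lemma}\label{step}
There is $\theta\in(0,1)$, depending only on the data, such that for every solution $u$ for $(A,H)$ in $T(r)$ and every $0<\tau\le1/4$,
\begin{align}
W_{\nabla u}(\tau r)&\le C(1+\tau^{-n/2}\eps^\theta)W_{\nabla u}(r)+C\tau^{-n/2}W_H(r),\label{step1}\\
E_{\nabla u}(\tau r)&\le C(\tau+\tau^{-n/2}\eps^\theta)W_{\nabla u}(r)+C\tau^{-n/2}W_H(r).\label{step2}
\end{align}
\end{lemma}

\begin{proof}
Let $r=1$, $\bar A=\av A_{T(1)}$ and $Z=W_{\nabla u}(1)+W_H(1)$. Let $u_1$ be the global solution for $(A,H1_{T(1)})$. Then $\|\nabla u_1\|_2\le CW_H(1)$, and $u_2=u-u_1$ is a solution for $(A,0)$ in $T(1)$. By Lemma \ref{frozen} there is a global solution $u_3$ for $(\bar A,(A-\bar A)\nabla u_21_{T(1/2)})$. Put $\theta=1-2/p_1$. Since $|A-\bar A|\le2\Lambda$ and $E_A\le\eps$, Proposition \ref{std}(i) gives
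\[
\|\nabla u_3\|_2\le C\|A-\bar A\|_{L^{2/\theta}(T(1))}\|\nabla u_2\|_{L^{p_1}(T(1/2))}\le C\eps^\theta Z .
\]
The function $u_4=u_2-u_3$ is a solution for $(\bar A,0)$ in $T(1/2)$. By Proposition \ref{std}(ii), $|\nabla u_4|+|\nabla^2u_4|\le CZ$ on $T(1/4)$. Both estimates now follow from $u=u_4+u_1+u_3$.
\end{proof}

\begin{corollary}\label{Morrey}
Let $u$ be a solution for $(A,0)$ in $T(R)$ or, in the Dirichlet case, an energy solution of $\cL u=0$ that vanishes on $\Delta(R)$. Then
\[
W_{\nabla u}(r)\le C(R/r)^{1/2}W_{\nabla u}(R),\qquad0<r\le R .
\]
\end{corollary}

\begin{proof}
For $r\le R$, $u$ is a solution for $(A,H)$ in $T(r)$, where $H=0$ or $H=-e_0\int_t^rB\nabla u\,dt'$. By \eqref{Hardy}, $W_H(r)\le2\eps W_{\nabla u}(r)$. Choosing first $\tau$ and then $\eps$ small in \eqref{step1}, we obtain $W_{\nabla u}(\tau r)\le\tau^{-1/2}W_{\nabla u}(r)$. We iterate this and use \eqref{doub}.
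\end{proof}

The following observation is used here and in the next section. Fix $\chi\in C_0^\infty(-1,1)$ with $\chi(0)=1$. Let $\zeta\in C_0^\infty(\Delta(x,r))$ satisfy $|\zeta|+r|\nabla\zeta|\le Cr^{-d}$, and put $\eta(t,y)=\chi(t/r)\zeta(y)$. For a vector field $Y\in L^2(T;\R^n)$ on $T=T(x,r)$,
\begin{equation}\label{flux}
\Big|\int_TY\cdot\nabla\eta+\av{Y_0}_T\int\zeta\Big|=\Big|\int_T(Y-\av Y_T)\cdot\nabla\eta\Big|\le CE_Y(x,r).
\end{equation}
We shall apply this to the divergence free fields
\begin{equation}\label{fields}
J^\alpha=(A\nabla u+H)^\alpha,\qquad Y^{k,\alpha}=(\partial_ku_\alpha)e_0-(\partial_0u_\alpha)e_k,
\end{equation}
where $1\le\alpha\le N$ and $1\le k\le d$.

\begin{lemma}\label{excess}
There is $\tau\in(0,1/4]$, depending only on the data, such that every solution $u$ for $(A,H)$ in $T(r)$ satisfies
\[
E_{\nabla u}(\tau r)\le\tfrac12E_{\nabla u}(r)+C\big(E_A(r)W_{\nabla u}(r)+E_H(r)\big).
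\]
\end{lemma}

\begin{proof}
All means are over $T(r)$. Write
\[
E=E_{\nabla u}(r),\quad D=E_A(r)W_{\nabla u}(r)+E_H(r),\quad P=\av{\nabla u},\quad\bar A=\av A .
\]
For a constant matrix $P'$ put $u'=u-P'X$ and $H'=(A-\bar A)P'+H-\av H$. Then
\begin{equation}\label{shift}
A\nabla u'+H'=J-(\bar AP'+\av H).
\end{equation}
We claim that $P'$ can be chosen so that $|P-P'|\le C(E+D)$ and $u'$ is a solution for $(A,H')$ in $T(r)$. Take $\eta$ as in \eqref{flux}, with $\int\zeta=1$.

In the Dirichlet case $\int Y^{k,\alpha}\cdot\nabla\eta=0$, because $u$ vanishes on $\Delta(r)$. So \eqref{flux} gives $|P_k|\le CE$ for $k\ge1$. We take $P'_0=P_0$ and $P'_k=0$ for $k\ge1$. Then $u'=u-tP_0$ vanishes on $\Delta(r)$. The constant in \eqref{shift} is orthogonal to the gradients of test functions, so the claim holds.

In the Neumann case $\int J^\alpha\cdot\nabla\eta=0$. By \eqref{flux} and \eqref{prod}, $|\av{J_0}|\le C(E+D)$. Also
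\[
|\av J-\bar AP-\av H|=|\av{(A-\bar A)\nabla u}|\le D .
\]
We take $P'_k=P_k$ for $k\ge1$ and $P'_0=P_0-\bar A_{00}^{-1}(\bar AP+\av H)_0$. Then $|P-P'|\le C(E+D)$. The constant in \eqref{shift} now has zero normal component, so it is again orthogonal to the gradients of test functions. This proves the claim.

In both cases $W_{\nabla u'}(r)\le C(E+D)$ and $W_{H'}(r)\le D+C\eps(E+D)$. Applying \eqref{step2} to $u'$ gives
\[
E_{\nabla u}(\tau r)=E_{\nabla u'}(\tau r)\le C(\tau+\tau^{-n/2}\eps^\theta)E+C\tau^{-n/2}D .
\]
We choose first $\tau$ and then $\eps$.
\end{proof}

\begin{corollary}\label{SN}
Let $u$ be the global solution for $(A,H)$ and let $J=A\nabla u+H$. For $2\le p\le q$ and $\rho>0$,
\[
\|\cS_\rho(\nabla u)\|_p+\|\cS_\rho J\|_p\le C\eps\|\cN_\rho(\nabla u)\|_p+C\|\cS_\rho H\|_p .
\]
\end{corollary}

\begin{proof}
We take the norm of $L^2((\rho/\tau,\infty),dr/r)$ in Lemma \ref{excess}. At each $x$ this gives
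\[
\cS_\rho(\nabla u)\le\tfrac12\cS_\rho(\nabla u)+C\Big(\int_\rho^\infty E_A^2W_{\nabla u}^2\frac{dr}r\Big)^{1/2}+C\cS_\rho H .
\]
The first term on the right is finite by \eqref{finite} and can be absorbed. Now \eqref{Car1} gives the bound for $\nabla u$, and \eqref{mult} gives the bound for $J$.
\end{proof}

\section{Bounds for the maximal function $\cN(\nabla u)$}\label{S5}

The means of a general function are not controlled by the square sum of its oscillations. For the normal component of a divergence free field they are, in the $L^p$ sense.

\begin{lemma}\label{LP}
Let $Y\in L^2(\R^n_+;\R^n)$ satisfy $\di Y=0$ in $\R^n_+$. For $2\le p\le q$ and $\rho>0$,
\[
\|\cN_\rho Y_0\|_p\le C\|\cS_\rho Y\|_p .
\]
\end{lemma}

\begin{proof}
Since $\di Y=0$, the formula $g(\eta(0,\cdot))=-\int_{\R^n_+}Y\cdot\nabla\eta$, $\eta\in C_0^\infty(\R^n)$, defines a distribution $g$ on $\R^d$. By \eqref{flux},
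\begin{equation}\label{test}
\Big|\zeta*g(x)-\av{Y_0}_{T(x,r)}\int\zeta\Big|\le CE_Y(x,r)
\end{equation}
whenever $\zeta\in C_0^\infty(B_r)$ and $|\zeta|+r|\nabla\zeta|\le Cr^{-d}$.

Choose a real radial $\psi\in C_0^\infty(B_{1/4})$ of mean zero with $\int_0^\infty\hat\psi(r\xi)^2dr/r=1$ for $\xi\ne0$. Define $\Psi$ by
\[
\hat\Psi(\xi)=1-\int_0^1\hat\psi(r\xi)^2\frac{dr}r .
\]
Then $\Psi$ is supported in $B_{1/2}$ and has integral $1$. It is smooth, because $\hat\Psi(\xi)=\int_1^\infty\hat\psi(r\xi)^2dr/r$ for $\xi\neq0$ and this decays rapidly. Moreover $\Psi_\rho-\Psi_R=\int_\rho^R\psi_r*\psi_r\,dr/r$.

By \eqref{test}, $|\psi_r*g|\le CE_Y(\cdot,r)$. So for $h\in C_0^\infty(\R^d)$, the Cauchy--Schwarz and Littlewood--Paley inequalities give
\[
\Big|\int h\,(\Psi_\rho-\Psi_R)*g\Big|\le\int\!\!\int_\rho^R|\psi_r*g||\psi_r*h|\frac{dr}r\,dx\le C\|\cS_\rho Y\|_p\|h\|_{p'} .
\]
Again by \eqref{test}, $|\Psi_R*g|\le CW_Y(\cdot,R)$, which tends to $0$ uniformly as $R\to\infty$. Hence $\|\Psi_\rho*g\|_p\le C\|\cS_\rho Y\|_p$.

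For $r>\rho$ we may use $\zeta=\Psi_r*\Psi_\rho$ in \eqref{test}. We find
\[
W_{Y_0}(x,r)\le|\Psi_r*\Psi_\rho*g(x)|+CE_Y(x,r)\le CM(\Psi_\rho*g)(x)+C\cS_\rho Y(x),
\]
and the maximal theorem completes the proof.
\end{proof}

We can now prove the central estimate. Define $B^Tv$ by $(B^Tv)\cdot\xi=v\cdot(B\xi)$ for $\xi\in\R^{nN}$.

\begin{proposition}\label{main}
Let $2\le p\le q$ and $H\in L^2(\R^n_+;\R^{nN})$.
\begin{itemize}
\item[(i)] The global solution $u$ for $(A,H)$ satisfies $[\nabla u]_{p,\rho}\le C[H]_{p,\rho}$ for all $\rho\ge0$.
\item[(ii)] In the Dirichlet case, let $v\in V$ be such that $J=A^T\nabla v-B^Tv+H$ satisfies $\int J\cdot\nabla\varphi=0$ for all $\varphi\in V$. Then $[\nabla v]_p+[J]_p\le C[H]_p$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $\rho>0$ and $J=A\nabla u+H$. On any box, with $\bar A=\av A$ and $P=\av{\nabla u}$,
\[
\av J=\bar AP+\av H+\av{(A-\bar A)(\nabla u-P)} .
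\]
We take the normal component and solve for $P_0$ using Lemma \ref{frozen}. This gives
\[
W_{\nabla u}\le C(W_{J_0}+W_{\nabla_xu}+W_H+E_{\nabla u}).
\]
The normal components of the fields \eqref{fields} are the entries of $J_0$ and $\nabla_xu$. So Lemma \ref{LP}, \eqref{supint} and Corollary \ref{SN} yield
\begin{align*}
[\nabla u]_{p,\rho}&\le C\big(\|\cS_\rho J\|_p+\|\cS_\rho(\nabla u)\|_p+\|\cN_\rho H\|_p\big)\\
&\le C\eps[\nabla u]_{p,\rho}+C[H]_{p,\rho}.
\end{align*}
By \eqref{finite} we can absorb the first term. The case $\rho=0$ follows by monotone convergence.

(ii) By Hardy's inequality $B^Tv\in L^2$, so $v$ is the global solution for $(A^T,H-B^Tv)$. On a box $T$, put $c=\av{\partial_0v}_T$. Then $|B^Tv|\le t|B||c|+\eps|v-ct|/t$, and \eqref{Hardy} gives
\[
W_{B^Tv}\le W_{tB}W_{\nabla v}+2\eps E_{\nabla v}.
\]
By \eqref{supint} and \eqref{Car1}, $[B^Tv]_{p,\rho}\le C\eps[\nabla v]_{p,\rho}$. We insert this in (i), absorb, and let $\rho\to0$. The bound for $J$ follows from \eqref{mult}.
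\end{proof}

\section{Proof of Theorem \ref{TD}}\label{S6}

We deduce the Dirichlet estimate from the gradient estimate for the adjoint system. For scalar equations this duality goes back to \cite{KP1}; see also \cite{MPT}. Recall that $q=s'$.

\begin{lemma}\label{dual}
If $u$ is an energy solution whose datum $f$ has compact support, then for every box $T(x,R)$,
\[
\fint_{T(x,R)}|u|\le CR^{-d/s}\|f\|_s .
\]
\end{lemma}

\begin{proof}
By scaling, let the box be $T=T(0,1)$. The mollifications of $f$ converge to $f$ in $H^{1/2}\cap L^s$, and the corresponding solutions converge to $u$ in $W^{1,2}(T)$. So we may assume that $f\in C_0^\infty$.

Let $h:T\to\R^N$ satisfy $|h|\le1$. Extend $h$ oddly in $t$ to $(-1,1)^n$, and by zero elsewhere. Bogovski\u\i's theorem gives $G\in W_0^{1,q}((-1,1)^n)$ with $\di G=h$ and $\|G\|_{W^{1,q}}\le C$. The Lax--Milgram lemma provides $v$ and $J$ as in Proposition \ref{main}(ii), with $H=G$. By that proposition and Lemma \ref{ext}(i), $\|\cN J\|_q\le C$. Testing the equation $\cL u=0$ with $v$, we obtain
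\begin{equation}\label{Green}
\int_{\R^n_+}J\cdot\nabla u=\int_{\R^n_+}G\cdot\nabla u=-\int_Th\cdot u-\int_{\R^d}G_0(0,x)\cdot f(x)\,dx .
\end{equation}
The last integral is at most $C\|f\|_s$ in absolute value, by the trace theorem.

Put $U_\rho=(1-t/\rho)_+f(x)$. Since $u-U_\rho\in V$, the left side of \eqref{Green} equals $\int J\cdot\nabla U_\rho$ for every $\rho>0$. The contribution of $\nabla_xU_\rho$ tends to $0$ with $\rho$, because $J\in L^2$. The contribution of $\partial_0U_\rho$ is at most
\[
\frac1\rho\int_0^\rho\!\!\int|J||f|=\int\Big(\fint_{T(x,\rho)}|J||f|\Big)dx\le\int\cN J(x)\sup_{\Delta(x,\rho)}|f|\,dx .
\]
Letting $\rho\to0$ gives $|\int J\cdot\nabla u|\le\|\cN J\|_q\|f\|_s$. Thus $|\int_Th\cdot u|\le C\|f\|_s$, and we take the supremum over $h$.
\end{proof}

Now let $u$ be any energy solution, with datum $f$. Fix $x$ and $r$, and suppose that $Z=(M(|f|^s)(x))^{1/s}$ is finite. We claim that
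\begin{equation}\label{boxes}
\fint_{T(x,r)}|u|\le CZ .
\end{equation}
Let $R_j=2^jr$. For $j\ge0$ choose smooth functions $0\le\eta_j\le1$, equal to $1$ on $T(x,R_j)$ and to $0$ on $\R^n_+\setminus T(x,R_{j+1})$, with $|\nabla\eta_j|\le C/R_j$. Put $\eta_{-1}=0$. Let $u_j$ and $u^k$ be the energy solutions with the traces of $(\eta_j-\eta_{j-1})u$ and $(1-\eta_k)u$ respectively. By uniqueness, $u=u_0+\dots+u_k+u^k$.

If an energy solution $w$ vanishes on $\Delta(x,R)$, $R\ge r$, then Corollary \ref{Morrey} gives
\begin{equation}\label{decay}
W_w(x,r)\le CrW_{\nabla w}(x,r)\le C(rR)^{1/2}W_{\nabla w}(x,R).
\end{equation}
For $j\ge2$ the solution $u_j$ vanishes on $\Delta(x,R_{j-1})$. We use \eqref{decay} with $R=R_{j-2}$, then Proposition \ref{std}(iii), and then Lemma \ref{dual}. The result is
\[
\fint_{T(x,r)}|u_j|\le C2^{-j/2}\fint_{T(x,R_{j-1})}|u_j|\le C2^{-j/2}Z .
\]
For $j=0,1$ the bound $CZ$ follows directly from Lemma \ref{dual}. For the remainder, Poincar\'e's inequality gives
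\[
\|\nabla u^k\|_2\le C\|\nabla u\|_2+CR_k^{-1}\|u\|_{L^2(T(x,R_{k+1}))}\le C\|\nabla u\|_2+CR_k^{n/2-1}Z .
\]
So by \eqref{decay},
\[
W_{u^k}(x,r)\le Cr^{1/2}\big(R_k^{-d/2}\|\nabla u\|_2+R_k^{-1/2}Z\big)\to0\qquad\text{as }k\to\infty .
\]
Summing over $j$ proves \eqref{boxes}.

The interior estimate in Proposition \ref{std}(iii) turns \eqref{boxes} into \eqref{pointwise}, and Lemma \ref{flat} transfers \eqref{pointwise} to $\Omega$. The maximal theorem gives solvability for $s<p\le\infty$.

Finally, consider case $(a)$. By \eqref{ptw}, on $B_{\delta(X)/4}(X)$ the tensor $A$ is uniformly within $CK^{1/2}$ of a constant tensor satisfying \eqref{LH}, and $\delta|B|\le CK^{1/2}$. For small $K$, the interior H\"older estimate for such systems \cite[Chapter III]{Gi} gives $|u(X)|\le C(\fint_{B_X}|u|^2)^{1/2}$. Hence $N_a(u)\le C\tilde N_a(u)$.\qed

\section{Proof of Theorems \ref{TR} and \ref{TN}}\label{S7}

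We treat the two problems together. Throughout this section $A_*$ denotes either $A$ or the identity tensor. We first localize Proposition \ref{main}.

\begin{lemma}\label{local}
Let $F\in W^{1,2}(T(z,2r))$ and let $w$ be a solution for $(A,A_*F)$ in $T(z,2r)$. Then
\[
\|\cN(1_{T(z,r)}\nabla w)\|_2\le Cr^{d/2}\big(W_{\nabla w}+W_F+rW_{\nabla F}\big)(z,2r).
\]
\end{lemma}

\begin{proof}
Let $r=1$ and $T=T(z,2)$. In the Neumann case we subtract from $w$ its mean over $T$. Then in both cases $\|w\|_{L^2(T)}\le C\|\nabla w\|_{L^2(T)}$. Choose a smooth $\eta$ that equals $1$ on $T(z,1)$ and vanishes near the top and sides of $T$, and extend it by zero. Put $J=A\nabla w+A_*F$ and $h_\alpha=J^\alpha\cdot\nabla\eta$.

In the Neumann case $h$ has mean zero, as one sees by testing with $\eta$, and we solve $\di G=-h$ in $W_0^{1,2}(T)$. In the Dirichlet case we do the same for the odd extension of $h$ to the doubled box. Either way $\|G\|_{W^{1,2}}\le C\|J\|_{L^2(T)}$, and $\int G\cdot\nabla\varphi=\int h\cdot\varphi$ for $\varphi\in V$. Testing the equation with $\eta\varphi$ gives $\int(\eta J+G)\cdot\nabla\varphi=0$. So $\eta w$ is the global solution for $(A,H)$ with
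\[
H=G-A(w\otimes\nabla\eta)+A_*(\eta F).
\]
By Lemma \ref{ext}(i) and \eqref{mult}, $[H]_2\le C\|\nabla w\|_{L^2(T)}+C\|F\|_{W^{1,2}(T)}$. The claim follows from Proposition \ref{main}(i).
\end{proof}

Let $\dot H^{-1/2}$ be the space of tempered distributions $g$ on $\R^d$ whose Fourier transform is a function with $\int|\hat g|^2|\xi|^{-1}d\xi<\infty$. Fix a matrix-valued $\psi\in C_0^\infty(B_1)$. For vector-valued $g\in\dot H^{-1/2}$ set $F_g(t,x)=\psi_t*g(x)\in\R^{nN}$. By Plancherel's theorem, $\|F_g\|_{L^2(\R^n_+)}\le C\|g\|_{\dot H^{-1/2}}$. Let $w_g$ be the global solution for $(A,A_*F_g)$.

\begin{proposition}\label{allp}
For $1<p\le q$ and $g\in L^p\cap\dot H^{-1/2}$,
\[
\|\tilde N_a(\nabla w_g)\|_p\le C_{p,\psi}\|g\|_p .
\]
\end{proposition}

\begin{proof}
For $2\le p\le q$ this follows from Proposition \ref{main}(i), \eqref{mult} and Lemma \ref{ext}(ii). For $p<2$ we follow the strategy of Dahlberg and Kenig \cite{DK} and prove an $L^1$ bound for atoms. By scaling and translation it suffices to show that
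\begin{equation}\label{atom}
\|\tilde N_a(\nabla w_g)\|_1\le C\qquad\text{if }\ {\rm supp}\,g\subset\overline{\Delta(0,1)},\quad|g|\le1,\quad\int g=0 .
\end{equation}
Such $g$ belong to $\dot H^{-1/2}$. Write $w=w_g$ and $F=F_g$. The function $F$ is bounded and is supported where $\max_{i\ge1}|x_i|\le1+t$. The cancellation of $g$ gives
\begin{equation}\label{Fdec}
|F(X)|+|X||\nabla F(X)|\le C|X|^{-n},\qquad X\notin T(0,2).
\end{equation}

We first show that
\begin{equation}\label{tail}
\|\nabla w\|_{L^2(\R^n_+\setminus T(0,R))}\le CR^{-d/2},\qquad R\ge1 .
\end{equation}
Let $G$ vanish on $T(0,R)$, with $\|G\|_2=1$, and let $v$ be the global solution for $(A^T,G)$. Then $\int G\cdot\nabla w=-\int A\nabla w\cdot\nabla v=\int A_*F\cdot\nabla v$. By \eqref{Fdec}, and by Corollary \ref{Morrey} applied to $v$ in $T(0,R)$,
\begin{align*}
\Big|\int G\cdot\nabla w\Big|&\le C\sum_{j\ge0}W_{\nabla v}(0,2^j)\\
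&\le C\sum_{1\le2^j\le R}(R/2^j)^{1/2}R^{-n/2}+C\sum_{2^j>R}2^{-jn/2}\le CR^{-d/2}.
\end{align*}
This proves \eqref{tail}.

Let $R\ge R_0$, where $R_0=R_0(a)$ is large. Let $z\in\Delta(0,2R)\setminus\Delta(0,R)$ and $r=R/4$. The box $T(z,2r)$ does not meet $T(0,R/2)$. Lemma \ref{local}, \eqref{Fdec} and \eqref{tail} give
\[
\|\cN(1_{T(z,r)}\nabla w)\|_2\le CR^{d/2}R^{-d-1/2}.
\]
Let $x\in\Delta(z,r/2)$ and $X=(t,y)\in\Gamma_a(x)$. If $(2+a)t\le r/2$, then $B_X\subset T(z,r)$. Otherwise $t\ge cR$. Since $B_X$ does not meet $T(0,t/2)$, \eqref{tail} then bounds the $L^2$ mean of $\nabla w$ on $B_X$ by $CR^{-d-1/2}$. By the Cauchy--Schwarz inequality,
\[
\int_{\Delta(z,r/2)}\tilde N_a(\nabla w)\le CR^{-1/2}.
\]
A bounded number of these cubes cover $\Delta(0,2R)\setminus\Delta(0,R)$. We sum over $R=2^jR_0$ and use the $L^2$ estimate on $\Delta(0,R_0)$. This proves \eqref{atom}.

By the case $p=2$, the linear map $g\mapsto\nabla w_g$ extends from the dense subspace $L^2\cap\dot H^{-1/2}$ to $L^2$. The sublinear operator $g\mapsto\tilde N_a(\nabla w_g)$ is then bounded on $L^2$. An $L^2$ function in the Hardy space $H^1(\R^d)$ has an atomic decomposition that also converges in $L^2$. So \eqref{atom} gives $\|\tilde N_a(\nabla w_g)\|_1\le C\|g\|_{H^1}$ for such functions. Marcinkiewicz interpolation between $H^1$ and $L^2$ \cite{CW} gives the claim for $g\in L^p\cap L^2\cap\dot H^{-1/2}$, $1<p<2$. For general $g\in L^p\cap\dot H^{-1/2}$ we apply this to the mollifications of $g$. They converge to $g$ in $\dot H^{-1/2}$, so the gradients of the solutions converge in $L^2(\R^n_+)$, and Fatou's lemma finishes the proof.
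\end{proof}

It remains to choose $\psi$. Let $\vartheta\in C_0^\infty(B_1)$ have integral $1$ and put $\vartheta^k(x)=x_k\vartheta(x)$. Then
\begin{equation}\label{kernel}
\partial_t\vartheta_t=-\sum_{k=1}^d\partial_k(\vartheta^k_t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{TR}]
We are in the Dirichlet case. Since $f$ is the trace of a function in $\dot W^{1,2}$, we have $g=\nabla_xf\in\dot H^{-1/2}$. Let $U(t,x)=\vartheta_t*f(x)$. By \eqref{kernel}, $\partial_0U=-\sum_k\vartheta_t^k*\partial_kf$, and $\partial_kU=\vartheta_t*\partial_kf$. So $\nabla U=F_g$ for a fixed $\psi$. The function $U$ has trace $f$, and therefore $u=U+w_g$ with $A_*=A$. Since $\tilde N_a(F_g)\le CMg$, the theorem follows from Proposition \ref{allp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TN}]
We are in the Neumann case. The datum $g$ of an energy solution is a bounded functional on traces of functions in $\dot W^{1,2}$, so $g\in\dot H^{-1/2}$. Let
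\[
F_g=(\vartheta_t*g,\ \vartheta_t^1*g,\dots,\vartheta_t^d*g).
\]
By \eqref{kernel} this field is divergence free, and its normal component tends to $g$ in $L^p$ as $t\to0$. Hence $\int F_g\cdot\nabla\varphi=-\int g\cdot\varphi(0,\cdot)$ for $\varphi\in C_0^\infty(\R^n;\R^N)$. So $\nabla u=\nabla w_g$ with $A_*$ the identity, and Proposition \ref{allp} applies.
\end{proof}

\section{Proof of Theorem \ref{TS}}\label{S8}

Let $\varrho=(t^2+x_1^2)^{1/2}$. If $|\nabla A|\le c_0/\varrho$, then $dm_\infty\le Cc_0^2\,t\varrho^{-2}dX\le Cc_0^2\varrho^{-1}dX$, and so
\begin{equation}\label{edge}
\|m_\infty\|_\cC\le Cc_0^2 .
\end{equation}

(i) Write $x_1=\varrho\cos\theta$ and $t=\varrho\sin\theta$. For $0<\gamma<1$ let
\[
A_\gamma=I-(1-\gamma^2)\,e_\theta\otimes e_\theta .
\]
Then $\gamma^2I\le A_\gamma\le I$, and $\|m_\infty\|_\cC\le C(1-\gamma)^2$ by \eqref{edge}. The function $w=\varrho^\gamma\sin\theta$ is a positive solution that vanishes on the boundary. Let $\omega$ be the elliptic measure of $T(0,4)$ with pole $e_0$. The Green function estimate and the comparison principle of \cite{CFMS} give
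\[
\omega(\Delta(x,r))\approx r^{n-2}w(r,x)=r^d(r^2+x_1^2)^{(\gamma-1)/2}
\]
for $x\in\Delta(0,1)$ and small $r$. By the maximum principle, the energy solution with datum $0\le f\in C_0^\infty(\Delta(0,1))$ satisfies
\[
u(e_0)\ge\int f\,d\omega\ge c\int f(x)|x_1|^{\gamma-1}dx .
\]
If the $L^p$ Dirichlet problem is solvable, then $u(e_0)\le C\|\tilde N_a(u)\|_p\le C\|f\|_p$. Hence $|x_1|^{\gamma-1}\in L^{p'}(\Delta(0,1))$, which means that $p>1/\gamma$. So solvability fails for $1<p\le1/\gamma$. Taking $\gamma$ close to $1$ proves (i).

(ii) We construct a system with $N=3$ for which solvability fails for all large $p$. It is a boundary version of De Giorgi's example \cite{DG}. As in Sou\v{c}ek \cite{So}, we prescribe the solution and a divergence free flux, and then read off the coefficients.

Write $X=r\omega$ with $|\omega|=1$, and let $\nabla_S$ and $\Delta_S$ be the gradient and the Laplacian on the sphere. The map $U(\omega)=(\omega_0,\omega_0\omega_1)$ has $\nabla_SU\ne0$ everywhere. Indeed $\nabla_S\omega_0$ vanishes only at $\pm e_0$, where $\nabla_S(\omega_0\omega_1)=\pm e_1$. Since $n\ge3$, we can fix $0<\beta<1/2$ so small that
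\begin{equation}\label{pos}
(n-2-\beta)|\nabla_SU|^2+\beta\,U\cdot\Delta_SU>0\qquad\text{on the sphere.}
\end{equation}
Let $\chi(r)$ be smooth, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Put $k(r)=\chi(r)r^{n-2-\beta}$ and
\[
v=\chi(r)r^{-\beta}U,\qquad Y=-r^{1-n}k(r)\,\Delta_SU\otimes\omega+r^{2-n}k'(r)\nabla_SU .
\]
Then $\di Y=-r^{1-n}k'\Delta_SU+r^{1-n}k'\Delta_SU=0$ for $r>0$. For $r\le1$, the product $Y\cdot\nabla v$ is $r^{-2-2\beta}$ times the left side of \eqref{pos}.

Let $h=c_1(1+t)|X+e_0|^{-n}$. This function is harmonic, and its gradient does not vanish on $\overline{\R^n_+}$. Set
\[
u=(v,h),\qquad\xi=\nabla u,\qquad J=(Y,\nabla h).
\]
If $c_1$ is large, there is $c>0$ such that
\begin{equation}\label{cone}
J\cdot\xi\ge c(|J|^2+|\xi|^2)>0\qquad\text{in }\R^n_+ .
\end{equation}
For $r\le1$ this follows from \eqref{pos}. For $1\le r\le2$ it follows from the size of $c_1$, and for $r\ge2$ we have $J=\xi$. Define a symmetric tensor on $\R^{3n}$ by
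\[
A=I-\frac{\xi\otimes\xi}{|\xi|^2}+\frac{J\otimes J}{J\cdot\xi}.
\]
Then $A\xi=J$. The form $A\zeta\cdot\zeta$ is nonnegative. It vanishes only if $\zeta$ is parallel to $\xi$ and orthogonal to $J$, that is, only if $\zeta=0$. On the cone \eqref{cone}, $A$ is a smooth function of $(\xi,J)$ that is homogeneous of degree $0$. By compactness $A$ is bounded and satisfies the Legendre condition. Moreover $A=I$ for $r\ge2$, and $|\nabla A|\le C(|\nabla\xi|+|\nabla J|)/|\xi|\le C/r$ for $r\le2$. So $\|m_\infty\|_\cC<\infty$ by \eqref{edge}.

Since $2+2\beta<n$, we have $u\in\dot W^{1,2}$. Since $\di J=0$, $u$ is an energy solution. Its datum $(0,0,c_1(1+|x|^2)^{-n/2})$ belongs to every $L^p$. On the other hand $\tilde N_a(u)(x)\ge c|x|^{-\beta}$ for small $x$. So solvability fails for $d/\beta\le p\le\infty$.

The direct sum of this system and the equation from (i) with $\gamma=\beta/d$ has the properties claimed in (ii).\qed

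\section{Proof of Corollary \ref{CL}}\label{S9}

The operator \eqref{Lame} has the form \eqref{ES} with $B=0$ and $A\xi=\lambda({\rm tr}\,\xi)I+\mu(\xi+\xi^T)$. We use it as it stands. For $\xi,\zeta\in\R^n$,
\[
A(\zeta\otimes\xi)\cdot(\zeta\otimes\xi)=\mu|\xi|^2|\zeta|^2+(\lambda+\mu)(\xi\cdot\zeta)^2\ge\min\{\mu,\lambda+2\mu\}|\xi|^2|\zeta|^2 .
\]
So \eqref{LH} holds with $\kappa=\mu_0$. Also $\osc A\le C(\osc\lambda+\osc\mu)$. Hence the pair is $CK$-admissible, and Theorem \ref{TD} (with $s=q'$) and Theorem \ref{TR} apply.

The conormal derivative for this tensor is the traction. Let $e(v)=\frac12(\nabla v+(\nabla v)^T)$. If $n\lambda+2\mu\ge\mu_0$, then
\[
A\nabla v\cdot\nabla v=\lambda({\rm tr}\,e(v))^2+2\mu|e(v)|^2\ge\min\{2\mu,\,n\lambda+2\mu\}|e(v)|^2\ge\mu_0|e(v)|^2 .
\]
After rescaling, the domains $\Omega_R=\{x\in\Delta(0,R),\ 0<t-\phi(x)<R\}$ have Lipschitz character controlled by $n$ and $L$. Korn's second inequality \cite{Ni} therefore gives
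\[
\|\nabla v\|_{L^2(\Omega_R)}\le C(n,L)\big(\|e(v)\|_{L^2(\Omega_R)}+R^{-1}\|v\|_{L^2(\Omega_R)}\big).
\]
For $v\in C_0^\infty(\R^n;\R^n)$ we let $R\to\infty$ and obtain the coercivity required in Theorem \ref{TN}. That theorem gives the last claim.\qed

\end{document}
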